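\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Universal Slope Sets for Straight-Line Drawings\\ of Triangle-Free Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every triangle-free planar graph of maximum degree $\Delta$ has a planar straight-line drawing with $O(\Delta)$ slopes and angular resolution $\Omega(1/\Delta)$. Both bounds are optimal up to constant factors. The previously published bounds for these graphs, and even for bipartite ones, were exponential in $\Delta$. Our slope sets are universal, that is, they depend only on $\Delta$. One can use an equispaced set of $O(\Delta)$ slopes, or almost any set of $204\Delta+102$ slopes, and a suitable set gives angular resolution at least $\frac{\pi}{6\Delta+4}$. Triangles cannot be allowed in general, since planar $3$-trees are known to require angles of size $o(1/\Delta)$.
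\end{abstract}

\section{Introduction}

A planar drawing is easier to read if its edges are straight, follow few directions, and meet at large angles. The \emph{planar slope number} of a planar graph is the least number of edge slopes in a planar straight-line drawing of it. The \emph{angular resolution} of a drawing is the smallest angle between two edges with a common endpoint. A vertex of degree $\Delta$ forces at least $\Delta/2$ slopes and an angle of at most $2\pi/\Delta$. It is a basic problem to determine when these bounds can be matched up to constant factors.

They can be matched if edges may bend. Keszegh, Pach and P\'alv\"olgyi~\cite{KPP} drew all planar graphs with one bend per edge and $2\Delta$ slopes, and Knauer and Walczak~\cite{KW} lowered this to about $\frac32\Delta$. Angelini, Bekos, Liotta and Montecchiani~\cite{ABLM} then showed that, for $\Delta\ge4$, one equispaced set of $\Delta-1$ slopes serves all planar graphs of maximum degree $\Delta$. They called such a set \emph{universal}, and they left the straight-line case as an open problem.

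Without bends, the published general bounds are $2^{O(\Delta)}$ slopes~\cite{KPP} and angular resolution $\Omega(7^{-\Delta})$~\cite{MP}. Both rely on circle packings, in which adjacent radii can differ by an exponential factor. Some loss is unavoidable: Garg and Tamassia~\cite{GT} found planar graphs that require angles of size $O(\sqrt{\log\Delta}/\Delta^{3/2})$, and Miyata~\cite{Miyata} improved the logarithmic factor using planar $3$-trees.

We show that this loss disappears in the absence of triangles.

\begin{theorem}\label{th:main}
Let $\Delta\ge2$. Each of the following sets is universal for straight-line drawings of triangle-free plane graphs of maximum degree at most $\Delta$. That is, every such graph has an embedding-preserving planar straight-line drawing whose slopes belong to the set.
\begin{enumerate}[(i)]
\item The equispaced set of $17K$ slopes, where $K$ is any power of two with $K\ge12\Delta+6$.
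\item Almost every set of $204\Delta+102$ slopes, in the sense of Lebesgue measure.
\end{enumerate}
Moreover, there is a universal set of $204\Delta+102$ slopes for which the drawings have angular resolution at least $\frac{\pi}{6\Delta+4}$.
\end{theorem}

Thus, in the worst case, triangle-free planar graphs have planar slope number $\Theta(\Delta)$ and angular resolution $\Theta(1/\Delta)$. To our knowledge, no subexponential bound on either quantity had been published for this class, or for planar bipartite graphs. We also give bipartite graphs that require $2\Delta-4$ slopes and an angle of at most $\frac{\pi}{2\Delta-4}$, so our angular resolution is asymptotically within a factor of three of the optimum. For arbitrary planar graphs with $n\ge3$ vertices, Theorem~\ref{th:main} gives drawings on $O(\Delta)$ equispaced slopes with at most $n-2$ bends in total.

In the proof we first choose the slopes of all edges, and then obtain the vertex positions from a linear system. Three ingredients make this work. First, if the slopes rotate through exactly $\pi$ around each vertex and each inner face, then every solution without edges of length zero is planar. Second, edges of length zero can be excluded by reducing the system to a finite field, at the cost of a factor $17$ in the number of slopes. Third, a $3$-coloring, which exists by Gr\"otzsch's theorem, shows how to augment the graph so that the rotation condition can be met with $O(\Delta)$ slopes.

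\paragraph{Related work.}
The study of the planar slope number was initiated by Dujmovi\'c et al.~\cite{DESW}. Linear bounds are known for outerplanar graphs~\cite{KMW} and partial $2$-trees~\cite{LLMN}, and the latter also have angular resolution $\Omega(1/\Delta)$. Jel\'inek et al.~\cite{JJKLTV} proved a bound of $O(\Delta^5)$ slopes for planar partial $3$-trees. All these classes have bounded treewidth. Subcubic planar graphs are treated in~\cite{DLM}. With one bend per edge, planar bipartite graphs are considered in~\cite{KW}, the journal version of~\cite{ABLM} shows that every set of $\Delta-1$ slopes is universal, and Bekos et al.~\cite{BKKP} obtain polynomial area with $O(\Delta)$ slopes.

Our first ingredient comes from the theory of pointed pseudo-triangulations~\cite{RSS}. Haas et al.~\cite{Haas} proved that every planar Laman graph can be drawn as one. Streinu~\cite{Streinu} showed that pointed pseudo-triangulation mechanisms stay crossing-free when they are redrawn with parallel edges. Lemma~\ref{le:planar} is a form of this phenomenon whose hypothesis involves only the slopes. The link between prescribed slopes and infinitesimal rigidity is classical~\cite{Whiteley}. Following Adiprasito and Nevo~\cite{AN}, Kir\'aly~\cite{Kiraly} proved that rigid planar graphs have infinitesimally rigid placements on a fixed set of $26$ points. Lemma~\ref{le:finite} is a finite-field analogue, proved in the same spirit. The new steps are the use of such placements to obtain exact slopes, and the construction of the slopes from a $3$-coloring.

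\paragraph{Paper organization.}
Section~\ref{sec:pre} fixes terminology. Section~\ref{sec:laman} shows how to draw Laman plane graphs that have suitable weights on their corners. Section~\ref{sec:balanced} constructs these weights for a class of $3$-colored graphs. Section~\ref{sec:general} proves Theorem~\ref{th:main} and the lower bound. Section~\ref{sec:conclusions} gives the consequence for drawings with bends, and open problems.

\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple. A \emph{plane graph} is a graph with a fixed planar embedding, including a fixed outer face. A \emph{drawing} of a plane graph is a planar straight-line drawing that preserves the embedding.

A \emph{corner} of a connected plane graph is a triple $c=(v,e,e')$, where $e'$ follows $e$ in the counterclockwise order of the edges at $v$. Each corner lies in one face. We traverse the boundary of a face $f$ with $f$ on the left, so the walk enters a corner $(v,e,e')$ of $f$ along $e'$ and leaves it along $e$. The length of this walk is denoted by $|f|$. If the graph has at least two edges, then $|f|\ge3$, and equality holds only if the walk is a triangle.

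A \emph{slope} is an angle modulo $\pi$, represented in $[0,\pi)$. A drawing is \emph{on} a set $S$ if all its edge slopes lie in $S$. The \emph{equispaced} set of $k$ slopes is $\{j\pi/k:0\le j<k\}$. We identify the plane with $\CC$. The field with $q$ elements is denoted by $\F_q$.

A graph is \emph{sparse} if every subgraph with $n'\ge2$ vertices has at most $2n'-3$ edges. A sparse graph with $n\ge3$ vertices and $2n-3$ edges is a \emph{Laman graph}. Laman graphs are biconnected. By Euler's formula, a Laman plane graph has $n-2$ inner faces.

We use Gr\"otzsch's theorem~\cite{Grotzsch}: every triangle-free planar graph has a proper $3$-coloring. We also use the following form of Hall's theorem. Suppose that the vertices on one side of a bipartite graph have nonnegative integer supplies, those on the other side have nonnegative integer demands, and the two totals are equal. If the demand of every set is at most the supply of its neighborhood, then there is a nonnegative integer flow along the edges that meets all supplies and demands exactly.

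\section{Laman Plane Graphs}\label{sec:laman}

Let $H=(V,E)$ be a Laman plane graph with $n$ vertices whose outer face is a triangle, and let $\theta$ assign a slope to each edge. A \emph{realization} of $\theta$ is a map $z:V\to\CC$ such that, for each edge $uv$, the difference $z_u-z_v$ is nonzero and has slope $\theta(uv)$. The definition does not require planarity.

The \emph{gap} of a corner $c=(v,e,e')$ is the number $\alpha(c)\in[0,\pi)$ congruent to $\theta(e')-\theta(e)$ modulo $\pi$. We look for assignments with the following properties.
\begin{enumerate}[{S.}1]
\item All gaps are positive.
\item The gaps at each vertex sum to $\pi$.
\item The gaps in each inner face sum to $\pi$.
\end{enumerate}

\begin{lemma}\label{le:planar}
If $\theta$ satisfies S.1--S.3, then every realization of $\theta$ is a drawing of $H$. In this drawing, each corner $c$ has angle $\alpha(c)$ or $\alpha(c)+\pi$.
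\end{lemma}
\begin{proof}
Fix a realization $z$. For a corner $c=(v,e,e')$, let $\beta(c)\in[0,2\pi)$ be the counterclockwise angle from $e$ to $e'$, both directed away from $v$. Either $\beta(c)=\alpha(c)$, and we call $c$ \emph{convex}, or $\beta(c)=\alpha(c)+\pi$, and we call $c$ \emph{reflex}. The boundary walk through $c$ turns by $\pi-\beta(c)$. This equals $\pi-\alpha(c)$ at a convex corner and $-\alpha(c)$ at a reflex one.

We first count the two kinds of corners. At a vertex with $r$ reflex corners, the angles $\beta$ sum to $(r+1)\pi$ by S.2. This sum is a multiple of $2\pi$, so $r\ge1$. In an inner face with $t$ convex corners, the turns sum to $(t-1)\pi$ by S.3, so $t$ is odd. Suppose that $t=1$, and follow the boundary starting at the convex corner. The successive edge vectors rotate clockwise by less than $\pi$ in total. They therefore lie in an open half-plane and cannot sum to zero. Hence $t\ge3$.

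We have found at least $n$ reflex corners and at least $3(n-2)$ convex ones, and $H$ has exactly $2|E|=4n-6$ corners. Consequently, the angles at every vertex sum to $2\pi$, every inner face has exactly three convex corners, and all corners of the outer face are reflex. In particular, the boundary walk of the outer face is mapped to a nondegenerate triangle $T$, traversed clockwise.

Next we show that the boundary of an inner face is mapped to a simple polygon. Its convex corners divide it into three chains. Take any two of them, say $A$ ending and $B$ starting at the convex corner $c=(v,e,e')$. Let $a$ and $b$ be the sums of the gaps at the interior corners of $A$ and $B$. Direct both chains away from $v$, and measure directions from that of $e$. The edges of $B$ then have directions in $[-b,0]$, and those of $A$ have directions in $[\alpha(c),\alpha(c)+a]$. We have $\alpha(c)>0$ and $a+\alpha(c)+b<\pi$. So each chain is strictly monotone in some direction, and the two chains lie in convex cones that meet only at their apex $z_v$. The polygon is therefore simple. Its turns sum to $2\pi$, so it is traversed counterclockwise.

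Finally, let $\Omega$ be the closed disk bounded by the outer cycle in the given embedding. Map each edge homeomorphically onto its segment, and extend this map by a homeomorphism from each closed inner face onto its polygon. This defines a continuous map $\varphi:\Omega\to\CC$. The two polygons at an inner edge lie locally on opposite sides of it, and the angles at an inner vertex sum to $2\pi$. Thus $\varphi$ is a local homeomorphism, and hence an open map, on the interior of $\Omega$.

The oriented boundaries of the polygons add up to the counterclockwise boundary of $T$. By additivity of winding numbers, a point on none of the segments has one preimage if it is inside $T$, and none otherwise. Openness now implies that the interior of $\Omega$ is mapped into the interior of $T$. If two interior points had the same image, then all points of some nonempty open set would have two preimages, which is impossible. The boundary of $\Omega$ is mapped bijectively to that of $T$. So $\varphi$ is injective and preserves orientation.
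\end{proof}

The slopes impose $2n-3$ homogeneous linear equations on $2n$ coordinates, so there is always a solution in which not all vertices coincide. However, some edges may have length zero. We cannot perturb their slopes independently, as this would create too many slopes. We instead certify over a finite field that no edge vanishes.

A \emph{placement} of a graph over a field $\F$ is a map $p$ from its vertices to $\F^2$. Its \emph{rigidity matrix} has two columns per vertex and one row per edge. The row of $uv$ contains $p(u)-p(v)$ in the columns of $u$, contains $p(v)-p(u)$ in the columns of $v$, and is zero elsewhere. The placement is \emph{independent} if the rows are linearly independent. Equivalently, it has no nonzero \emph{stress}, where a stress is a function $s$ from the edges to $\F$ such that
\[
\sum_{u\in N(v)}s(uv)\,\bigl(p(v)-p(u)\bigr)=0\qquad\text{for every vertex }v.
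\]
Here $N(v)$ is the set of neighbors of $v$. In an independent placement, adjacent vertices occupy distinct points.

\begin{lemma}\label{le:finite}
Every sparse planar graph $J$ has an independent placement over $\F_{16}$.
\end{lemma}
\begin{proof}
We prove a stronger statement. Let $\C$ be a set of $2$-element and $3$-element subsets of $V(J)$. Assume that $J$ stays planar when, for each $C\in\C$, we add a new vertex adjacent to the members of $C$. We claim that some independent placement maps each pair in $\C$ to two distinct points and each triple in $\C$ to three noncollinear points. We use induction on $|V(J)|$, and then on $\sum_{C\in\C}|C|$. The claim is trivial if $|V(J)|\le1$.

\step{Case 1: some vertex $v$ of degree at most three lies in no member of $\C$.}
Suppose first that $\deg v\le2$. Delete $v$, and add $N(v)$ to $\C$ if $\deg v=2$. Apply induction. Then place $v$ so that the vectors $p(v)-p(u)$, for $u\in N(v)$, are linearly independent. Every stress vanishes on the edges at $v$, and hence on all edges.

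Suppose now that $N(v)=\{a,b,c\}$. Some two of these neighbors are nonadjacent and can be joined in $J-v$ without destroying sparsity~\cite{Laman}. We recall the argument. Call a set $X\subseteq V(J-v)$ \emph{tight} if $|X|\ge2$ and $X$ spans $2|X|-3$ edges. No tight set contains all of $a,b,c$, because adding $v$ to it would violate sparsity. If no pair can be joined, then each of the three pairs lies in a tight set. Two tight sets with at least two common vertices have a tight union. So these three sets meet pairwise in the single vertices $a,b,c$. Counting edges shows that their union is tight, a contradiction.

Say that $J'=J-v+ab$ is simple and sparse. Add $\{a,b,c\}$ to $\C$. The planarity assumption is preserved, since $v$ can represent this triple and $ab$ can be drawn next to the path $a,v,b$. Apply induction to $J'$, and set $p(v)=(1-t)p(a)+tp(b)$ for some $t\in\F_{16}\setminus\{0,1\}$. Let $s$ be a stress of $J$. As $p(a),p(b),p(c)$ are not collinear, the equation at $v$ gives $s(vc)=0$ and $t\,s(va)=(1-t)\,s(vb)$. Assigning this common value to $ab$ turns $s$ into a stress of $J'$. Hence $s=0$.

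\step{Case 2: every vertex outside $U=\bigcup\C$ has degree at least four.}
The degrees in $J$ sum to less than $4|V(J)|$. So $U$ is nonempty and $\sum_{v\in U}\deg v<4|U|$. The pairs in $\C$ form a simple planar graph on $U$, so there are at most $3|U|$ of them. If $\C$ contains $r$ triples, their incidence graph with $U$ is planar and bipartite. Thus $3r\le2(|U|+r)$, that is, $r\le2|U|$. Let $\mu(v)$ be the number of members of $\C$ that contain $v$. Then $\sum_{v\in U}\mu(v)\le12|U|$, and some $v\in U$ satisfies
\[
\deg v+\mu(v)\le15.
\]
Remove $v$ from all members of $\C$, discard singletons and duplicates, and apply induction to the same graph $J$. We obtain an independent placement $p$, which we repair by moving $v$.

Choose a nonzero minor of the rigidity matrix that uses all rows. As a function of the two coordinates of $v$, it is a nonzero polynomial of degree at most $\deg v$. For each $C\in\C$ containing $v$, multiply it by the equation of a line through $p(C\setminus\{v\})$. If $C$ is a triple, this set consists of two distinct points. The product is a nonzero polynomial of degree at most $15$, so it is nonzero at some point of $\F_{16}^2$. Moving $v$ to this point preserves independence and satisfies all members of $\C$.
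\end{proof}

We now describe the slope sets to which Lemma~\ref{le:finite} can be transferred. The multiplicative group of $\F_{256}$ is cyclic of order $15\cdot17$. Fix an element $g$ of order $17$. Let $S$ consist of $k=17K$ slopes $\theta_0<\dots<\theta_{k-1}$, and put $\zeta_j=\exp(-2i\theta_j)$. We call $S$ \emph{admissible} if there is a ring homomorphism
\[
h:\Z[\zeta_0,\dots,\zeta_{k-1}]\to\F_{256}\qquad\text{with }h(\zeta_j)=g^j\text{ for all }j.
\]

\begin{lemma}\label{le:admissible}
Almost every set of $17K$ slopes is admissible. If $K\ge2$ is a power of two, then the equispaced set of $17K$ slopes is admissible.
\end{lemma}
\begin{proof}
A nonzero trigonometric polynomial vanishes on a set of measure zero, and there are countably many polynomials with integer coefficients. So, for almost every $S$, the numbers $\zeta_j$ are algebraically independent over $\mathbb{Q}$. Their images can then be chosen freely.

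For the equispaced set we have $\zeta_j=\zeta^j$, where $\zeta$ is a primitive $k$-th root of unity. The ring $\Z[\zeta]$ is isomorphic to $\Z[X]/(\Phi_k)$, where $\Phi_k$ is the cyclotomic polynomial. Since $K\ge2$ is a power of two, $\Phi_k(X)=\Phi_{17}(-X^{K/2})$. In $\F_{256}$, the element $-g^{K/2}=g^{K/2}$ has order $17$. Hence $\Phi_k(g)=0$, and $\zeta\mapsto g$ defines $h$.
\end{proof}

\begin{lemma}\label{le:realize}
Let $S$ be admissible. There is a function $\tau:E\to\{0,\dots,16\}$ such that every assignment $\theta(e)=\theta_{j(e)}$ with $j(e)\equiv\tau(e)\pmod{17}$ for all $e\in E$ has a realization.
\end{lemma}
\begin{proof}
Let $p=(p_1,p_2)$ be an independent placement of $H$ over $\F_{16}$, translated so that some vertex $o$ is at the origin. Choose $\gamma\in\F_{256}\setminus\F_{16}$ and put $q_v=p_1(v)+\gamma p_2(v)$. Orient the edges arbitrarily. For an edge $e=(u,v)$, the element $d_e=q_u-q_v$ is nonzero, so $d_e^{15}$ is a $17$th root of unity. Define $\tau(e)$ by $d_e^{15}=g^{\tau(e)}$.

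Given the indices $j(e)$, consider the linear system
\begin{equation}\label{eq:system}
y_u-y_v-\zeta_{j(e)}(x_u-x_v)=0\qquad\text{for all }e=(u,v)\in E,
\end{equation}
where $x_o=y_o=0$. Its matrix $M$ has $2n-3$ rows and $2n-2$ columns.

We claim that $h(M)$ has rank $2n-3$. Note that $h(\zeta_{j(e)})=d_e^{15}$ and $d_e^{16}=q_u^{16}-q_v^{16}$. Multiply row $e$ of $h(M)$ by $d_e$. Up to the order and signs of the columns, the result is the rigidity matrix of the placement
\[
v\mapsto(q_v,q_v^{16})=\bigl(p_1(v)+\gamma p_2(v),\;p_1(v)+\gamma^{16}p_2(v)\bigr)
\]
over $\F_{256}$, without the columns of $o$. As $\gamma^{16}\ne\gamma$, this placement is the image of $p$ under an invertible linear map. Neither this map nor the field extension changes the rank. Deleting the columns of $o$ does not change it either, because the columns of each coordinate sum to zero. This proves the claim. The kernel of $h(M)$ is therefore spanned by the vector with $x_v=q_v$ and $y_v=q_v^{16}$.

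Now let $(x,y)$ be the vector of signed maximal minors of $M$. It solves~\eqref{eq:system}. Its image under $h$ is the vector of signed maximal minors of $h(M)$, which is a nonzero element of the kernel of $h(M)$. So, for each edge $e=(u,v)$, the element $h(x_u-x_v)$ is a nonzero multiple of $d_e$. In particular, the complex number $\xi_e=x_u-x_v$ is nonzero.

For $\lambda\in\CC$, set $z_v=\lambda x_v+\overline{\lambda y_v}$. By~\eqref{eq:system},
\[
z_u-z_v=\lambda\xi_e+\exp(2i\theta(e))\,\overline{\lambda\xi_e}
=2\exp(i\theta(e))\,\operatorname{Re}\bigl(\lambda\xi_e\exp(-i\theta(e))\bigr).
\]
This is a real multiple of $\exp(i\theta(e))$, and it vanishes only for $\lambda$ on one line of $\CC$. Any $\lambda$ outside these finitely many lines gives a realization.
\end{proof}

A \emph{$K$-weighting} of $H$ assigns a positive integer $a(c)$ to each corner $c$, so that the weights sum to $K$ at each vertex and in each inner face. For $0<\varepsilon<\pi/K$, a set $S$ of $17K$ slopes is \emph{$\varepsilon$-clustered} if $0\le\theta_j-\lfloor j/17\rfloor\pi/K<\varepsilon$ for all $j$. The lemmas above combine as follows.

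\begin{theorem}\label{th:laman}
Let $H$ be a Laman plane graph with a triangular outer face and a $K$-weighting. Then $H$ has a drawing on every admissible set $S$ of $17K$ slopes. If $S$ is $\varepsilon$-clustered, then every corner of this drawing has angle greater than $\pi/K-\varepsilon$.
\end{theorem}
\begin{proof}
Consider the medial digraph of $H$, which has a node for each edge and an arc from $e$ to $e'$ for each corner $(v,e,e')$. It is connected and plane. Its bounded faces are bounded by directed cycles, which correspond to the vertices and inner faces of $H$. These cycles generate all cycles, and the weights on each of them sum to $K$. Hence there are labels $\ell(e)\in\{0,\dots,K-1\}$ with
\[
\ell(e')-\ell(e)\equiv a(c)\pmod K\qquad\text{for every corner }c=(v,e,e').
\]
Let $\tau$ be given by Lemma~\ref{le:realize}, and put $j(e)=17\ell(e)+\tau(e)$. The assignment $\theta(e)=\theta_{j(e)}$ has a realization.

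To check S.1--S.3, put $\delta(c)=17a(c)+\tau(e')-\tau(e)$. Every vertex has at least two corners, so $1\le a(c)\le K-1$ and $0<\delta(c)<k$. Also $\delta(c)\equiv j(e')-j(e)\pmod k$. Thus $\theta(e')$ is reached from $\theta(e)$ by advancing $\delta(c)$ positions in the cyclic order of $S$, and $\alpha(c)>0$ is the angle swept in doing so. Around a vertex or an inner face, the numbers $\delta(c)$ sum to $17K=k$. We therefore go through $S$ exactly once, and the gaps sum to $\pi$. By Lemma~\ref{le:planar}, the realization is a drawing of $H$.

If $S$ is $\varepsilon$-clustered, then $|\alpha(c)-a(c)\pi/K|<\varepsilon$. The angle of $c$ is at least $\alpha(c)$, which gives the last statement.
\end{proof}

\section{Balanced Plane Graphs}\label{sec:balanced}

We next identify graphs that have a $K$-weighting with $K$ linear in the maximum degree.

Let $\chi$ be a proper coloring of a plane graph with the residues modulo $3$. The \emph{step} of an edge traversed from $u$ to $v$ is the number in $\{1,2\}$ congruent to $\chi(v)-\chi(u)$. The two steps of an edge add up to $3$. The \emph{winding} of a closed walk is one third of the sum of its steps. It is an integer, and it is at least one third of the length of the walk. We write $W(f)$ for the winding of the boundary walk of a face $f$.

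A triangle has winding $1$ in one direction and $2$ in the other. We call $\chi$ \emph{coherent} if every triangle, facial or not, has winding $2$ when traversed counterclockwise. A coherent coloring is also coherent on every subgraph. For a face $f$ of a connected plane graph, put
\[
w(f)=\begin{cases}W(f)-1&\text{if $f$ is an inner face,}\\ W(f)+1&\text{if $f$ is the outer face.}\end{cases}
\]

\begin{lemma}\label{le:count}
Let $J$ be a connected plane graph with at least two edges and a coherent coloring. Then
\begin{enumerate}[(a)]
\item $\sum_f w(f)=|V(J)|$, where the sum is over all faces;
\item $w(f)\ge|f|/6$ for every face $f$;
\item $J$ is sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
The boundary walks traverse each edge once in each direction, so $\sum_fW(f)=|E(J)|$. If $J$ has $F$ faces, then $\sum_fw(f)=|E(J)|-F+2=|V(J)|$. This proves (a).

An inner face has length at least four or is a counterclockwise triangle. In both cases $W(f)\ge2$, so $w(f)\ge W(f)/2\ge|f|/6$. The outer face has $w(f)>W(f)\ge|f|/3$. This proves (b).

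We have just seen that $w(f)\ge1$ for inner faces, and $w(f)\ge2$ for the outer face. By (a), $|V(J)|\ge F+1$, and hence $|E(J)|=|V(J)|+F-2\le2|V(J)|-3$. The same applies to every connected subgraph with at least two edges, and (c) follows.
\end{proof}

A connected plane graph $H$ is \emph{balanced} if it has a proper $3$-coloring with the following properties.
\begin{enumerate}[{B.}1]
\item The coloring is coherent.
\item The outer face is bounded by a triangle.
\item Every inner face has winding $2$.
\end{enumerate}
In a balanced graph, $w(f)=1$ for inner faces and $w(f)=2$ for the outer face. By Lemma~\ref{le:count}(a), it has $|V(H)|-2$ inner faces, and hence $2|V(H)|-3$ edges. By Lemma~\ref{le:count}(c), it is a Laman graph.

\begin{theorem}\label{th:balanced}
A balanced plane graph $H$ of maximum degree at most $D$ has a $K$-weighting for every integer $K\ge6(D-1)$.
\end{theorem}
\begin{proof}
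In the incidence graph of vertices and faces, give each vertex $v$ the supply $K-\deg v$. Give each face $f$, including the outer one, the demand $w(f)K-|f|$. Since $D\ge2$, we have $K\ge\max\{D,6\}$. So the supplies are nonnegative, and by Lemma~\ref{le:count}(b) so are the demands. By Lemma~\ref{le:count}(a), both totals equal $K|V(H)|-2|E(H)|$.

As $H$ is biconnected, the incidences correspond to its corners. An integer flow that meets the supplies and demands therefore gives a $K$-weighting, by adding $1$ at each corner. By Hall's theorem, it suffices to show that
\begin{equation}\label{eq:hall}
K\Bigl(|V(J)|-\sum_{f\in A}w(f)\Bigr)\ \ge\ \sum_{v\in V(J)}\deg_Hv-\sum_{f\in A}|f|
\end{equation}
for every nonempty set $A$ of faces, where $J$ is the union of their boundary cycles. Both sides are additive over the components of $J$, so we may assume that $J$ is connected.

Each $f\in A$ is also a face of $J$, with the same value $w(f)$. Let $B$ be the set of the other faces of $J$. By Lemma~\ref{le:count}, applied to $J$, the left side of~\eqref{eq:hall} equals
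\[
K\sum_{f\in B}w(f)\ \ge\ \frac K6\sum_{f\in B}|f|\ \ge\ (D-1)\sum_{f\in B}|f|.
\]
The right side of~\eqref{eq:hall} counts the corners of $H$ that are at vertices of $J$ but not in faces of $A$. Each of them lies within a corner of a face in $B$. Every vertex has degree at least two in $J$, so a corner of $J$ contains at most $D-1$ corners of $H$. The right side is thus at most $(D-1)\sum_{f\in B}|f|$.
\end{proof}

\section{General Triangle-Free Planar Graphs}\label{sec:general}

It remains to make a triangle-free graph balanced while keeping its degrees small.

\begin{lemma}\label{le:augment}
Let $\Delta\ge2$. Every connected triangle-free plane graph $G$ of maximum degree at most $\Delta$ is a plane subgraph of a balanced plane graph $H$ of maximum degree at most $2\Delta+2$, such that each corner of $G$ contains at least two corners of $H$.
\end{lemma}
\begin{proof}
Take a proper $3$-coloring $\chi$ of $G$, using Gr\"otzsch's theorem. We extend the graph and the coloring in three stages.

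\step{The outer face.}
Enclose $G$ in a new triangle, colored so that its counterclockwise winding is $2$. Join a vertex on the outer face of $G$ to a vertex of this triangle that has a different color. The resulting graph $G_1$ is connected and has maximum degree at most $\Delta+1$. Its only triangle is the outer one, and all its inner faces have length at least four.

\step{The rings.}
Let $f$ be an inner face of $G_1$ with boundary walk $v_1,\dots,v_r$, in which vertices may repeat. Draw a new cycle $v'_1,\dots,v'_r$ inside $f$, called a \emph{ring}. Join each $v'_i$ to $v_i$ through the corresponding corner of $f$, and put $\chi(v'_i)=\chi(v_i)+1$. If $s$ is the step from $v_i$ to $v_{i+1}$, then the new face $v_iv_{i+1}v'_{i+1}v'_i$ has steps $s,1,3-s,2$. Its winding is therefore $2$. The face inside the ring has length at least four, so its winding is at least $2$.

We do this in every inner face of $G_1$. The old degrees at most double, the ring vertices have degree three, and every corner of $G$ receives a new edge.

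\step{The chords.}
For each ring we maintain a counterclockwise cycle $Z$ and a subpath $Q$ of $Z$. Initially, $Z$ is the ring and $Q$ is one of its edges. As long as $Z$ has winding at least $3$, we extend $Q$ by one edge of $Z$, alternating between the two ends of $Q$ throughout the process. Whenever the sum of the steps of $Q$ reaches $4$ or $5$, we join the ends of $Q$ by a chord inside $Z$. We then replace $Q$ by this chord, both as the current path and as a part of $Z$.

Steps are at most $2$, so the sum on $Q$ never exceeds $5$. When a chord is inserted, the sum on $Z$ is at least $9$. Hence both $Q$ and the rest of $Z$ have at least two edges. It follows inductively that $Z$ is always an induced cycle and that no parallel edges arise. The ends of the chord have different colors, since $4$ and $5$ are not divisible by $3$. The face cut off by the chord has step sum $4+2$ or $5+1$, so its winding is $2$. The winding of $Z$ decreases by one. The process therefore ends with all faces inside the ring having winding $2$.

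Because the two ends of $Q$ move alternately, each ring vertex receives at most two chords. Its final degree is at most $5\le2\Delta+2$.

\medskip
The resulting graph $H$ satisfies B.2 and B.3. To check B.1, consider a triangle that contains a ring vertex. Each ring vertex has exactly one neighbor in $G_1$. Two ring vertices with the same neighbor in $G_1$ have the same color, so they are not adjacent. Hence all three vertices of the triangle lie on one ring. There is no vertex inside a ring, so the triangle bounds an inner face and has counterclockwise winding $2$. The only other triangle is the outer one, which was colored coherently.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $G$ is connected. Otherwise, we draw its components on the same slope set, and then scale and translate them into the appropriate faces.

Let $K\ge12\Delta+6$, and let $H$ be given by Lemma~\ref{le:augment}. By Theorem~\ref{th:balanced} with $D=2\Delta+2$, the graph $H$ has a $K$-weighting. By Theorem~\ref{th:laman}, $H$ has a drawing on every admissible set of $17K$ slopes, and hence so does $G$. Statements (i) and (ii) follow from Lemma~\ref{le:admissible}, where for (ii) we take $K=12\Delta+6$.

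For the last statement, again take $K=12\Delta+6$. The $\varepsilon$-clustered sets have positive measure, so one of them is admissible. On this set, every corner of $H$ has angle greater than $\pi/K-\varepsilon$. Every corner of $G$ therefore has angle greater than $\frac{\pi}{6\Delta+3}-2\varepsilon$. This is at least $\frac{\pi}{6\Delta+4}$ for a sufficiently small $\varepsilon$ that depends only on $\Delta$.
\end{proof}

Given an admissible set, the construction takes polynomial time on a real RAM. The $3$-coloring can be found in linear time~\cite{DKT}, and the weighting by a flow computation. The induction in Lemma~\ref{le:finite} has linearly many steps, each requiring a bounded number of sparsity tests or rank computations. Finally, the solution space of~\eqref{eq:system} is one-dimensional and can be found by Gaussian elimination.

We close with a lower bound, modeled on the bound of $3\Delta-6$ slopes for general planar graphs in~\cite{KPP}.

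\begin{theorem}\label{th:lower}
For every $\Delta\ge4$ there is a planar bipartite graph of maximum degree $\Delta$ such that each of its planar straight-line drawings, with any embedding, has at least $2\Delta-4$ slopes and angular resolution at most $\frac{\pi}{2\Delta-4}$.
\end{theorem}
\begin{proof}
Choose two opposite faces of the cube graph. Inside each of them, draw a long path that runs along the boundary. Join each of the four vertices of the face to $\Delta-3$ vertices of this path, using each path vertex at most once. This can be done without crossings and with the parities that keep the graph bipartite.

The cube is triconnected, so it has the same facial cycles in every embedding. Each added path must lie in the unique face of the cube that is incident to all its four neighbors. At least one of these two faces is bounded. It is a simple quadrilateral whose interior angles are divided into $4(\Delta-2)$ angles in total. These sum to $2\pi$, which gives the bound on the angular resolution.

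Suppose that the drawing has $k$ slopes. They divide the circle of all slopes into $k$ intervals. The slopes swept by the three interior angles of a triangle cover this circle once. Splitting the quadrilateral along an interior diagonal shows that its interior angles cover the circle twice. Each of the $4(\Delta-2)$ angles sweeps at least one whole interval, so $4(\Delta-2)\le2k$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

We have determined the worst-case planar slope number and angular resolution of triangle-free planar graphs up to constant factors. There is also a consequence for the setting of~\cite{ABLM}, where every edge may bend. With a constant factor more slopes, only a third of the edges of a triangulation need to bend.

\begin{corollary}
Every plane graph with $n\ge3$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$, has a planar drawing on each slope set of Theorem~\ref{th:main} with at most one bend per edge and at most $n-2$ bends in total.
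\end{corollary}
\begin{proof}
Add edges to obtain a triangulation. Its dual is cubic and bridgeless, so it has a perfect matching by Petersen's theorem. Subdivide the $n-2$ corresponding edges. All faces now have length four, so the graph is bipartite. Delete the added edges, together with their subdivision vertices, and apply Theorem~\ref{th:main}.
\end{proof}

Several questions are not settled by our proof.
\begin{enumerate}[(i)]
\item What are the optimal constants? For triangle-free planar graphs, the worst-case planar slope number lies between $2\Delta-4$ and $204\Delta+102$, and the worst-case angular resolution lies between $\frac{\pi}{6\Delta+4}$ and $\frac{\pi}{2\Delta-4}$.
\item Is there a constant $C$ such that \emph{every} set of $C\Delta$ slopes is universal for these graphs? We use admissibility only to exclude edges of length zero.
\item Do the same asymptotic bounds hold for all planar Laman graphs, or for all $4$-connected planar graphs? Our method does not apply to graphs with more than $2n-3$ edges, whose slopes cannot be prescribed independently.
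\item We do not bound the area of our drawings. Are $O(\Delta)$ slopes compatible with polynomial area for triangle-free planar graphs?
\end{enumerate}

\end{document}
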